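\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\vt}{v_\theta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Lower bounds on the blow-up rate of each component\\
of axisymmetric Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An axisymmetric Navier-Stokes flow in $\R^3$ with bounded $r\vt$ is known to
be regular at time zero if $|v|\le C_*r^{-1+\e}|t|^{-\e/2}$. For every
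$0<\e\le1$ we show that it is enough to impose this bound on any one of the
three cylindrical components, and only in the region $r<\sqrt{|t|}$. The
constant may be large and may even grow slowly as $t\to0$. In particular, the
swirl of a singular solution cannot be of Type~I. We also prove regularity when
$v_r\ge-\big(|t|^{-1}\log\log|t|^{-1}\big)^{1/2}$.
\end{abstract}

\section{Introduction}

We study the Navier-Stokes equations
\begin{equation}\tag{N-S}\label{nse}
\pd_tv+(v\cdot\nb)v+\nb p=\Delta v,\qquad \dv v=0
\end{equation}
on $\R^3\times[-T_0,0)$. The velocity is taken to be \emph{axisymmetric}: in
cylindrical coordinates $r,\theta,z$,
\[
v=v_r(r,z,t)e_r+\vt(r,z,t)e_\theta+v_z(r,z,t)e_z .
\]
We write $b=v_re_r+v_ze_z$, $\Gamma=r\vt$, $v_r^-=\max(-v_r,0)$ and
$\om=\curl v$.

Throughout, $v$ is a strong (mild) solution in $C([-T_0,0);H^{1/2})$ whose
initial datum satisfies $rv^0_\theta\in L^\infty$. Then
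$v\in C^\infty((-T_0,0);H^k)$ for all $k$, and the maximum principle \cite{CL}
gives $|\Gamma|\le\Gamma_*:=1+\norm{rv^0_\theta}_\infty$. We call $v$
\emph{regular at time zero} if it extends as a strong solution past $t=0$.

Chen, Strain, Tsai and Yau \cite{CSTY1,CSTY2} proved regularity when the whole
velocity satisfies
\begin{equation}\label{csty}
|v(x,t)|\le C_*r^{-1+\e}|t|^{-\e/2}\qquad\text{in }\R^3\times(-T_0,0)
\end{equation}
for some $0\le\e\le1$. Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}
obtained results of the same kind from Liouville theorems. Our main result needs
only one component, on a region that shrinks to the axis.

\begin{theorem}\label{main}
Let $3<q\le\infty$, $0<\e\le1-3/q$ and $\beta=1-\e-3/q$. There is
$\sigma=\sigma(q,\e)>0$ with the following property. Let $w$ be any one of
$v_r^-$, $\vt$, $v_z$. Suppose that for some $C_*<\infty$, some $\de>0$ and all
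$t<0$ close to zero,
\begin{equation}\label{hyp}
\norm{r^\beta w(t)}_{L^q(\{r<\de\sqrt{|t|}\})}
\le C_*|t|^{-\e/2}\Big(\log\log\log\frac1{|t|}\Big)^{\sigma}.
\end{equation}
Then $v$ is regular at time zero.
\end{theorem}

For $q=\infty$ and without the logarithmic factor, \eqref{hyp} is the bound
\eqref{csty} for $w$ alone. For instance, $|\vt|\le C_*|t|^{-1/2}$ implies
regularity however large $C_*$ is, and so does $|v_z|\le C_*|t|^{-1/2}$. For the
radial inflow we can allow a faster rate, with an explicit constant.

\begin{theorem}\label{inflow}
If $v_r(x,t)\ge-\big(|t|^{-1}\log\log|t|^{-1}\big)^{1/2}$ for all $x$ and all
$t<0$ close to zero, then $v$ is regular at time zero. In particular, a
solution which blows up at time zero satisfies
\[
\limsup_{t\uparrow0}
\frac{|t|^{1/2}\norm{v(t)}_\infty}{(\log\log|t|^{-1})^{1/2}}\ge1 .
\]
\end{theorem}

At the endpoint $\e=0$ we prove the following in the appendix. Together with
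Theorem \ref{main}, it covers the whole range of \eqref{csty}.

\begin{theorem}\label{endpoint}
Let $0<\de\le1/2$ and $k>2$. Suppose that one of the bounds
\[
\text{\rm(a)}\quad |v_z|\le C_*r^{-1},\qquad\qquad
\text{\rm(b)}\quad |\vt|\le C_*r^{-1}\log^{-k}\big(\sqrt{|t|}/r\big)
\]
holds for $r<\de\sqrt{|t|}$ and $t<0$ close to zero. Then $v$ is regular at time
zero.
\end{theorem}

With $k=0$, every solution satisfies (b). That case is therefore the full
regularity problem for axisymmetric flows. We do not resolve it, even for small
$C_*$.

Apart from the iterated logarithms, all these conditions are invariant under
the scaling $v\mapsto\mu v(\mu x,\mu^2t)$, as is Leray's lower bound
$\norm{v(t)}_\infty\ge c|t|^{-1/2}$ for a singular solution \cite{Leray}. After
\cite{CSTY1,CSTY2,KNSS}, other scale invariant (Type~I) bounds were treated in
\cite{SS,LZ11,Ser20}, and small powers of a double logarithm were gained in
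\cite{Pan,Ser22,CTZ}. Those papers control $b$, or its stream function, in a
fixed neighborhood of the possible singularity. In particular, \cite{LZ11}
covers (a) when it holds in all of $\R^3$. Certain Type~II scenarios are
excluded in \cite{CIV}.

The result closest to ours is due to Q.~S.~Zhang \cite{Zhang}, who proved
regularity when $v_r\ge-C_*|t|^{-1/2}$ in $\R^3$. Theorems \ref{main} and
\ref{inflow} both weaken this condition. For the swirl alone, Chen, Fang and
T.~Zhang \cite{CFZ} require $\norm{r^\beta\vt}_q^{2/\e}$ to be integrable in time,
which just fails at the Type~I rate. Shahmurov \cite{Sh} reaches that rate with a
small constant, $\limsup|t|\norm{\vt}_\infty^2<1/6$. Regularity also follows from
$|\Gamma|\le c|\log r|^{-k}$ near the axis, with $k=2$ by Lei and Q.~S.~Zhang
\cite{LZ17}, $k=3/2$ by Wei \cite{Wei} and $k=5/4$ by Palasek \cite{Pal}. None of
these swirl criteria lets $\Gamma$ remain large at distance $\sqrt{|t|}$ from the
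axis, as ours do. Since our exponent $k$ is larger, Theorem \ref{endpoint}(b) does
not contain the last three.

The proof runs as follows. Put
\[
\la=\la(t)=\sqrt{|t|},\qquad
\norm f_t^2=\int_{\R^3}\big(|\nb f|^2+\la^{-2}f^2\big)\,dx .
\]
In Sections 2 and 3 we reduce each of the three cases to a form bound
\begin{equation}\label{form}
\int_{r<\rho\la}\frac{|\vt|}r\,f^2\,dx\le\kappa(\rho)\norm f_t^2
\qquad\text{for all }f\in H^1(\R^3),
\end{equation}
where $\kappa(\rho)\to0$ as $\rho\to0$. We then show that \eqref{form} bounds
$M=\sup_t\la\norm{v(t)}_\infty$. In Section 4 we localize the energy estimate of
\cite{CFZ,LZ17,Wei} for $\om_\theta/r$ and $\om_r/r$ to slabs of height
comparable to $M\la$. (A localization length that depends on the size of the
solution is used for planar flows in \cite{Zelik}.) This step is exactly critical:
it allows enough vorticity to produce a velocity of order $M/\la$. To do so,
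however, the vorticity must lie at a distance of order $M\la$ from the axis,
whereas it is created at distance $\la$. The main point, in Section 5, is that only
a fraction $(\log M)^{-c}$ of it can travel that far. Here we adapt the
logarithmic functional and maximal function argument of Crippa and De Lellis
\cite{CDL}. Section 6 concludes with a barrier for $\Gamma$.

\section{The case $w=\vt$}

Fix $t_0\in(-T_0,0)$ and assume, as we may, that $\de\le1/2$. In this section and
the next we suppose that for some $t_1\in(t_0,0)$ and $B\ge1$,
\begin{equation}\label{hypB}
\norm{r^\beta w(t)}_{L^q(\{r<\de\la\})}\le B\la^{-\e},\qquad t_0\le t\le t_1 .
\end{equation}
The constants $C$ may depend on $q,\e,\de,\Gamma_*,t_0$ and on $v$ in
$[t_0,t_0/2]$, but not on $B$ or $t_1$. We shall prove that \eqref{form} holds
on $[t_0,t_1]$ with
\begin{equation}\label{kappa}
\kappa(\rho)=CB^\nu\rho^{1/\nu},\qquad 0<\rho\le\de/2,
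\end{equation}
for some $\nu=\nu(q,\e)\ge1$.

We use the two-dimensional Hardy inequality, integrated in $z$:
\begin{equation}\label{hardy}
\int_{r<1/2}\frac{f^2}{r^2\log^2r}\,dx\le C\norm f_{H^1}^2 .
\end{equation}
It implies $\int_{r<1/2}r^{-s}f^2\le C_s\norm f_{H^1}^2$ for every $s<2$.

\begin{lemma}\label{lem-form}
Let $F$ satisfy $\norm{r^\beta F}_{L^q(\{r<\de,\,|z-a|<1\})}\le B$ for all
$a\in\R$. Then for $0<\rho\le\de$ and $f\in H^1$,
\[
\int_{r<\rho}F^2f^2\le CB^2\rho^{\e}\norm f_{H^1}^2,\qquad
\int_{r<\rho}\frac{|F|}r f^2\le CB\rho^{\e/4}\norm f_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
By a partition of unity in $z$, we may assume that $f$ is supported in a slab
$|z-a|<1$. Let $s=(2\beta+\e)/(\beta+\e)<2$. H\"older's inequality with exponents
$q/2$, $q$, $q/(q-3)$ gives
\[
\int_{r<\de}r^{-\e}F^2f^2
\le B^2\norm f_6^{6/q}\Big(\int_{r<\de}r^{-s}f^2\Big)^{1-3/q}
\le CB^2\norm f_{H^1}^2 .
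\]
This implies the first bound. For the second, write
$|F|/r=r^{\e/4}\cdot r^{-\e/2}|F|\cdot r^{-1+\e/4}$ and use the Cauchy-Schwarz
inequality.
\end{proof}

If $w=\vt$, we rescale to $\la=1$ and take $F=\vt$. This proves \eqref{kappa}.

\section{The cases $w=v_r^-$ and $w=v_z$}

In these cases we first estimate the swirl from its equation
\begin{equation}\label{swirl}
(\pd_t+b\cdot\nb-\Delta)\vt=-\frac{\vt}{r^2}-\frac{v_r}r\,\vt .
\end{equation}

\begin{lemma}\label{lem-vr}
If \eqref{hypB} holds with $w=v_r^-$, then
$\la\norm{\vt(t)}_\infty\le CB^{1/\e}$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $\la\norm{\vt}_\infty$ on $[t_0,t_1]$. We may assume that
$m>4\Gamma_*/\de$ and that it is attained after time $t_0/2$. Rescale so that it
is attained at $t=-1$. Then $|\vt|\le m$ on $[-2,-1]$. Choose the sign so that
$f=(\pm\vt-m/2)_+$ has $\norm{f(-1)}_\infty=m/2$. On the support of $f$ we have
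$0<r\le2\Gamma_*/m<\de$. Hence \eqref{swirl} gives, weakly,
\[
(\pd_t+b\cdot\nb-\Delta+\mu)f\le mW,\qquad
\mu=\frac{m^2}{8\Gamma_*^2}\ge1,\qquad
W=\frac{(rv_r^--\frac12)_+}{r^2}\,1_{r<\de}.
\]
With $\gamma=2/(1-\beta)$ we have $W\le(2r^\beta v_r^-)^\gamma1_{r<\de}$, so
$\norm W_{q/\gamma}\le(2B)^\gamma$. Since $\dv b=0$, the fundamental solution of
$\pd_t+b\cdot\nb-\Delta$ over a time $s$ is a probability density bounded by
$Cs^{-3/2}$, with $C$ independent of $b$ \cite{Nash,CarL}. By Duhamel's formula,
\[
\frac m2\le e^{-\mu}\frac m2
+CmB^\gamma\int_0^\infty e^{-\mu s}s^{-3\gamma/(2q)}\,ds
\le\frac m4+CmB^\gamma\mu^{-\e\gamma/2}.
\]
Thus $\mu\le CB^{2/\e}$.
\end{proof}

\begin{lemma}\label{lem-vz}
If \eqref{hypB} holds with $w=v_z$, then for all $a\in\R$ and $t\in[t_0,t_1]$,
\[
\la\int_{r<\de\la/2,\ |z-a|<\la}\vt^4\,dx\le CB^{2+8/\e}.
\]
\end{lemma}

\begin{proof}
We may assume $t\ge t_0/2$. Rescale to $t=-1$ and work on $[-2,-1]$. Put
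\begin{equation}\label{stream}
\xi(r,z)=\int_0^1s\,v_z(sr,z)\,ds,\quad\text{so that}\quad
b=\curl(r\xi e_\theta),\quad \frac{v_r}r=-\pd_z\xi .
\end{equation}
Minkowski's inequality gives $\norm{r^\beta\xi}_{L^q(\{r<\de\})}\le B$. By
\eqref{swirl}, the smooth function $V=\vt^2$ satisfies
\[
(\pd_t+b\cdot\nb-\Delta)V^2+3|\nb V|^2+4r^{-2}V^2=4V^2\pd_z\xi .
\]
Let $0\le\eta\le1$ be a smooth cutoff supported in $\Sigma=\{r<\de,\ |z-a|<2\}$.
We take $\eta=0$ at $t=-2$, and $\eta=1$ on $\{r<\de/2,\ |z-a|<1\}$ at $t=-1$.
Set $\zeta=\eta^3$ and $h=\zeta V$. Multiply by $\zeta^2$ and integrate by parts,
moving the derivatives off $\xi$:
\begin{multline*}
\frac d{dt}\int h^2+3\int\zeta^2|\nb V|^2+4\int\frac{h^2}{r^2}\\
\le C\int\eta^4V^2+4\int r|\xi|V|\nb V|\zeta|\nb\zeta|+8\int|\xi|h|\nb h| .
\end{multline*}
We have $r^2V^2|\nb\zeta|^2\le Ch$ and
$\norm h_{H^1}^2\le2\int\zeta^2|\nb V|^2+C\int\eta^4V^2$. Also
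$\eta^4V^2\le C(h^2/r^2)^{2/3}$, because $r^2V\le\Gamma_*^2$. Young's inequality
now yields
\[
\frac d{dt}\int h^2+\frac12\norm h_{H^1}^2\le C+C\int_\Sigma\xi^2(1+h^2).
\]
By Lemma \ref{lem-form}, $\int_\Sigma\xi^2\le CB^2$. Since $h\le C\rho^{-2}$ for
$r\ge\rho$, the same lemma gives
\[
\int_\Sigma\xi^2h^2\le CB^2\rho^\e\norm h_{H^1}^2+CB^2\rho^{-4}.
\]
Take $\rho^\e$ to be a small multiple of $B^{-2}$ and integrate in time.
\end{proof}

We now apply Lemma \ref{lem-form} to $F=\vt$, with $\de/2$ in place of $\de$. We use
the exponents $(q,\e)=(\infty,1)$ after Lemma \ref{lem-vr}, and $(4,1/4)$ after
Lemma \ref{lem-vz}. This proves \eqref{kappa} in both cases.

\section{Weighted Energy Estimates}

This section and the next prove the following proposition, in which nothing is
assumed about $b$.

\begin{proposition}\label{key}
There are absolute constants $c_0,C_0>0$ with the following property. Let $K\ge2$
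and $0<\rho\le1$. Suppose that for $t_0\le t\le t_1$ and all $f\in H^1(\R^3)$,
\begin{equation}\label{H}
|\Gamma|\le K,\qquad \int\vt^2f^2\le K^2\norm f_t^2,\qquad
\int_{r<\rho\la}\frac{|\vt|}rf^2\le\frac{c_0}K\norm f_t^2 .
\end{equation}
Then
\[
M:=\max_{t_0\le t\le t_1}\la\norm{v(t)}_\infty
\le\max\big\{M_0,\ \exp\big((K/\rho)^{C_0}\big)\big\},
\]
where $M_0$ depends only on $t_0$ and on $v$ in $[t_0,t_0/64]$.
\end{proposition}

In Sections 4 and 5, $c$ and $C$ are absolute constants. The letter $P$ stands for
$(K/\rho)^C$, where the absolute exponent may change from line to line.

We may assume that $M\ge M_0\ge3$, that $M>8K/\rho$, and that $M$ is attained after
time $t_0/64$. Rescale so that it is attained at $t=-1$. Then $t_0$ becomes
$-T_1\le-64$, \eqref{H} is unchanged, and
\begin{equation}\label{boot}
|v|\le M/\la\quad\text{for }-T_1\le t\le-1,\qquad \norm{v(-1)}_\infty=M .
\end{equation}

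Set $u=\vt/r$, $U=v_r/r$, $\Om=\om_\theta/r$ and $J=\om_r/r=-\pd_zu$. These
functions are smooth in time with values in every $H^k(\R^3)$. For $U$ this
follows from $U=\int_0^1s(\pd_1v_1+\pd_2v_2)(sx_1,sx_2,z)\,ds$, and the others
have similar representations. Define
\[
\Delta_5=\Delta+\tfrac2r\pd_r,\qquad
\cL=\pd_t+b\cdot\nb-\Delta_5,\qquad
\cA=\pd_t+b\cdot\nb+\Delta-\tfrac2r\pd_r .
\]
The following equations are standard (see \cite{CFZ,LZ17}):
\begin{equation}\label{eqs}
\cL\Om=\pd_z(u^2)=-2uJ,\qquad
\cL J=\dv(\vt e_\theta\times\nb U),\qquad
\Delta_5U=\pd_z\Om .
\end{equation}
For axisymmetric $f,\psi\ge0$, integration by parts gives
\begin{equation}\label{dual}
\frac d{dt}\int f\psi\le\int\psi\,\cL f+\int f\,\cA\psi ,
\end{equation}
where we dropped the term $-4\pi\int f\psi|_{r=0}\,dz$. In each use below,
$\int f\psi$ is bounded on $[-T_1,-1]$ and $\nb\log\psi$ is bounded for $r\ge1$.
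A cutoff at infinity therefore justifies the time-integrated inequality.

Let $A$ be a large absolute constant and let $a\in\R$. Our weights are
\[
L=AM\la,\qquad
\phi=\exp\Big(-\sqrt{1+(z-a)^2/L^2}\Big),\qquad
\Psi=|t|^{1/4}(L^2+r^2)^{1/2}\phi^2 .
\]
All estimates will be uniform in $a$. We have $|b|\le L/(A|t|)$, $\pd_t\phi\le0$,
$|\pd_z\phi|\le\phi/L$ and $|\pd_z^2\phi|\le\phi/L^2$. The factor
$(L^2+r^2)^{1/2}$ decreases in $t$ and is concave in $r^2$, so
$\cA(L^2+r^2)^{1/2}\le|b|$. For $A\ge24$ it follows that
\begin{equation}\label{weights}
\cA\phi\le\frac\phi{8|t|},\qquad \cA\phi^2\le\frac{\phi^2}{8|t|},\qquad
\cA\Psi\le0 .
\end{equation}

After enlarging $M_0$, we may assume that at $t=-T_1$,
\begin{equation}\label{data}
|t|^{3/2}\int(\Om^2+J^2)+|t|^3\int r^3\Om^4+|t|^{3/8}\int|\Om|^{3/2}\Psi^{1/2}
\le M .
\end{equation}
Indeed, all three terms are scale invariant, and the first two are finite and depend
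only on the solution at the original time $t_0$. In units where $T_1=1$, H\"older's
inequality bounds the third by $CM^{3/4}\norm{(1+r)\Om}_2^{3/2}$.

Put $G(f)=\int\phi\,(|\nb f|^2+\la^{-2}f^2)$ and $G=G(\Om)+G(J)$. Note that
$\norm{\phi^{1/2}f}_t^2\le2G(f)$. We begin with a localized form of the estimates
for $v_r/r$ in \cite{HLL,CFZ}.

\begin{lemma}\label{lem-ell}
We have $\int\phi\,\vt^2|\nb U|^2\le CK^2\big(G(\Om)+L\la^{-6}\big)$.
\end{lemma}

\begin{proof}
Rescale to $\la=1$, so that $|U|\le L/r$. Let
$\eta=\phi^{1/2}(1+r^2/L^2)^{-1/2}$ and $F=\eta U$. Then $|\nb\eta|\le C\eta/L$ and
$|\nb^2\eta|+|\pd_r\eta|/r\le C\eta/L^2$. Since
$\phi\vt^2=\eta^2(\vt^2+\Gamma^2/L^2)$, \eqref{H} bounds the left side by
$2K^2\norm{\eta\nb U}_{H^1}^2$.

Multiplying $\Delta_5U=\pd_z\Om$ by $-\eta^2U$ and dropping the axis term, we get
\begin{equation}\label{ell1}
\norm{\eta\nb U}_2+\norm{\nb F}_2\le C\norm{\eta\Om}_2+CL^{-1}\norm F_2 .
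\end{equation}
Next,
\[
\int\Delta F\,\frac2r\pd_rF\,dx
=4\pi\iint\frac{(\pd_rF)^2}r\,dr\,dz+2\pi\int(\pd_zF)^2|_{r=0}\,dz\ge0,
\]
so $\norm{\nb^2F}_2\le\norm{\Delta_5F}_2$. Expanding $\Delta_5(\eta U)$ and using
\eqref{ell1}, we obtain
\[
\norm{\eta\nb U}_{H^1}^2\le CG(\Om)+CL^{-2}\norm F_2^2 .
\]
It remains to bound the last term. From $|U|\le L/r$ we have
$\norm{\min(r,L)F}_2^2\le CL^5$, and in particular $\int_{r>L}F^2\le CL^3$. The
vector field $\min(r,L)e_r$ has nonnegative divergence, equal to $2$ for $r<L$.
Integrating this divergence against $F^2$ gives
$\int_{r<L}F^2\le CL^{5/2}\norm{\nb F}_2$. Together with \eqref{ell1}, this yields
$L^{-2}\norm F_2^2\le C\norm{\eta\Om}_2^2+CL$.
\end{proof}

\begin{lemma}\label{lem-energy}
If $c_0$ is small enough, then for $-T_1\le t\le-1$,
\begin{equation}\label{energy}
\int\phi\,(\Om^2+J^2)\,dx+\int_{-T_1}^tG\,ds\le PM|t|^{-3/2}.
\end{equation}
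Moreover, $Y(t)=\int\phi^2r^3\Om^4\,dx$ satisfies $Y(-1)\le PM^4$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Apply \eqref{dual} to $f=\Om^2$ and $\psi=\phi$, and split the source
at $r=\rho\la$. In the outer region we integrate by parts in $z$ and use
$|u|\le K/r^2$:
\[
2\int_{r>\rho\la}\phi\,\Om\,\pd_z(u^2)
\le\tfrac18G(\Om)+16\int_{r>\rho\la}\phi u^4\le\tfrac18G(\Om)+PL\la^{-6}.
\]
In the inner region, \eqref{H} gives
\begin{equation}\label{inner}
4\int_{r<\rho\la}\phi\,|uJ\Om|\le\frac{8c_0}KG(\Om)^{1/2}G(J)^{1/2}.
\end{equation}
For $f=J^2$ we integrate the source by parts. By Lemma \ref{lem-ell} its
contribution is at most
\[
2\int\phi\,|\vt||\nb U|\Big(|\nb J|+\frac{|J|}\la\Big)
\le\tfrac18G(J)+C_1K^2\big(G(\Om)+L\la^{-6}\big),
\]
with $C_1\ge1$ absolute.

Let $\mu=1/(8C_1K^2)$, and choose $c_0$ so that $8c_0/K\le\sqrt\mu/4$. This choice
does not depend on $K$. The right side of \eqref{inner} is then at most
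$\frac18(G(\Om)+\mu G(J))$. Put $E=\int\phi(\Om^2+\mu J^2)$ and
$D=\int\phi(|\nb\Om|^2+\mu|\nb J|^2)$. Adding the estimates and using
\eqref{weights}, we find
\[
E'+2D\le\frac E{8|t|}+\frac38\Big(D+\frac E{|t|}\Big)+PM|t|^{-5/2}.
\]
Hence $(|t|^{1/2}E)'+|t|^{1/2}D\le PM|t|^{-2}$. Integrating from $-T_1$ and using
\eqref{data} proves \eqref{energy}.

\medskip
{\bf Step 2.} For axisymmetric $f$ we have the Ladyzhenskaya inequality
\begin{equation}\label{lady}
\int rf^4\,dx\le C\norm f_2^2\norm{\nb f}_2^2 .
\end{equation}
To see this, multiply the bounds $rf^2\le2\int_0^\infty|f\pd_rf|\,r'dr'$ and
$rf^2\le2r\int|f\pd_zf|\,dz'$, and integrate in $dr\,dz$.

By \eqref{eqs}, $r^3\cL\Om^4\le8Kr|J||\Om|^3$. By \eqref{boot} and \eqref{weights},
\[
\cA(r^3\phi^2)\le\phi^2\Big(\frac{r^3}{8|t|}+\frac{3Mr^2}\la+3r\Big)
\le\phi^2\Big(\frac{r^3}{2|t|}+9M^2r\Big).
\]
Now \eqref{dual}, \eqref{lady} and \eqref{energy} give
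\[
(|t|^{1/2}Y)'\le PM^2|t|^{1/2}\int\phi^2r(\Om^4+J^4)\le PM^3|t|^{-1}G .
\]
Integrate over $[-T_1,-1]$ and use \eqref{data} and \eqref{energy}.
\end{proof}

\section{Confinement of the Vorticity}

We now estimate
\[
Z=\int\phi\,r^{1/2}|\Om|^{3/2}\,dx\,\Big|_{t=-1}
=2\pi\iint\phi\,|\om_\theta|^{3/2}\,dr\,dz\,\Big|_{t=-1}.
\]
A direct argument gives $Z\le PM^{3/2}$, which leads only to the useless inequality
$M\le PM$. We shall gain a power of $\log M$.

\subsection{The source term}

Let $S=3|u||J||\Om|^{1/2}$. Call a positive axisymmetric function $\psi$
\emph{admissible} if it is $C^2$ in $x$ and $C^1$ in $t$, $\nb\log\psi$ is bounded,
$\psi\le\Psi^{1/2}$, and $\cA\psi\le0$. By \eqref{weights} and the concavity of the
square root, $\Psi^{1/2}$ is admissible.

For $\tau>0$, convexity shows that $f=(\Om^2+\tau^2)^{3/4}-\tau^{3/2}$ satisfies
$\cL f\le S$. Use this in \eqref{dual} and let $\tau\to0$. By \eqref{data}, every
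admissible $\psi$ satisfies
\begin{equation}\label{test}
\int|\Om|^{3/2}\psi\,dx\,\Big|_t\le MT_1^{-3/8}+\int_{-T_1}^t\!\int S\psi\,dx\,ds .
\end{equation}
We introduce two densities along the axis,
\begin{align*}
g(z,t)&=\int_{\R^2}\big(|\nb\Om|^2+|\nb J|^2+\la^{-2}(\Om^2+J^2)\big)\,dx_1dx_2,\\
\gamma(z,t)&=\int_{\R^2}|\Om|^{3/2}\,dx_1dx_2 .
\end{align*}
Thus $G=\int\phi g\,dz$.

\begin{lemma}\label{lem-source}
Let $h\ge0$ be a bounded function on $\R$, and let $\bar h(z)$ be its average over
$(z-\la,z+\la)$. Then
\[
\int\phi\,\bar h\,\Big(1+\frac r\la\Big)S\,dx
\le P\,G^{3/4}\Big(\int\phi\,h^4\,dz\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Rescale to $\la=1$ and let $\Sigma=\{|z-y|<1\}$, where $y\in\R$. By \eqref{H},
$\int(1+r)^2|u|f^2\le P\norm f_{H^1}^2$. Testing this with a cutoff function, and
using $|u|\le K/r^2$ for $r\ge1$, gives $\int_\Sigma(1+r)^{-2}|u|\le P$. Therefore
\begin{align*}
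\int_\Sigma(1+r)S
&\le3\Big(\int_\Sigma(1+r)^2|u|(\Om^2+J^2)\Big)^{3/4}
\Big(\int_\Sigma\frac{|u|}{(1+r)^2}\Big)^{1/4}\\
&\le P\Big(\int_{|z-y|<2}g\,dz\Big)^{3/4}.
\end{align*}
Multiply by $\phi(y)h(y)$, integrate in $y$, and apply H\"older's inequality. This
proves the lemma, since $\phi(z)$ and $\phi(y)$ are comparable for $|z-y|<2$.
\end{proof}

We have
\begin{equation}\label{Psi}
\Psi^{1/2}\le|t|^{1/8}L^{1/2}(1+r/\la)^{1/2}\phi .
\end{equation}
So Lemma \ref{lem-source} with $h=1$ gives
$\int S\Psi^{1/2}\le PM^{3/4}|t|^{1/2}G^{3/4}$. We apply H\"older's inequality and
\eqref{energy} on dyadic time intervals and sum, to obtain
\begin{equation}\label{old}
\int_{-T_1}^t\!\int S\Psi^{1/2}\,dx\,ds\le PM^{3/2}|t|^{-3/8}.
\end{equation}
Now take $\psi=\Psi^{1/2}$ in \eqref{test}. Since $\Psi^{1/2}\ge cM^{1/2}$ for
$|z-a|\le M$, and $a$ is arbitrary, we get
\begin{equation}\label{gamma}
\int_I\gamma(z,t)\,dz\le PM\qquad\text{for every interval $I$ of length $M$.}
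\end{equation}

\subsection{The relative velocity}

Let $\bar b(t)=e^{L^2\Delta}b(t)$, where $L=L(t)$. This field is axisymmetric, and on
the axis it is parallel to $e_z$. For $A$ large,
\begin{equation}\label{bbar}
|\bar b|\le\frac M\la,\qquad |\nb\bar b|\le\frac{CM}{\la L}\le\frac1{|t|}.
\end{equation}
Since $-\Delta b=\curl(\om_\theta e_\theta)$, we have
$b-\bar b=\int_0^{L^2}\curl e^{s\Delta}(\om_\theta e_\theta)\,ds$. The kernel of this
operator is bounded by $C|x|^{-2}e^{-|x|^2/(8L^2)}$. Let $d$ be the distance from
$(r,z)$ to $(r',z')$ in the half plane. Then $|x-x'|\ge d$ and
\[
\int_0^{2\pi}\frac{r'\,d\theta'}{|x-x'|^2}
=\frac{2\pi r'}{d\sqrt{(r+r')^2+(z-z')^2}}\le\frac{2\pi}d .
\]
Consequently
\begin{equation}\label{BS}
|b-\bar b|(x)\le C\iint\frac{e^{-d^2/(8L^2)}}d\,|\om_\theta(r',z')|\,dr'dz' .
\end{equation}
Splitting at $d=s$ bounds $\iint|f|/d$ by
$C(s^{1/2}\norm f_4+s^{-1/3}\norm f_{3/2})$. Optimizing in $s$ gives
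\begin{equation}\label{interp}
\iint\frac{|f|}d\,dr'dz'
\le C\norm f_{L^4(dr\,dz)}^{2/5}\norm f_{L^{3/2}(dr\,dz)}^{3/5}.
\end{equation}

Let $1\le T\le\log M$ be a parameter and put $T'=\min(T,T_1)$. Define
\[
R=M^{2/3},\qquad
N(y,t)=\sup_{x\in\R^3}\frac{|b(x,t)-\bar b(ye_z,t)|}{R+|x-ye_z|}.
\]
The function $N$ is bounded and continuous. The next lemma bounds its average along
the axis independently of $M$.

\begin{lemma}\label{lem-N}
For every interval $I$ of length $M$,
\[
\int_{-T'}^{-1}\int_IN(y,t)\,dy\,dt\le PT^CM .
\]
\end{lemma}

\begin{proof}
Fix $t\in[-T',-1]$ and $y\in I$, and consider the truncated maximal function
\[
m=m(y,t)=1+\sup_{0<s\le8M}\frac1{2s}\int_{y-s}^{y+s}(g+\gamma)\,dz .
\]
Let $D_s$ be the half disc of radius $s$ about $(0,y)$, with measure $dr\,dz$. We have
\begin{align}
\norm{\om_\theta}_{L^{3/2}(D_s)}
&\le\Big(s^{1/2}\int_{y-s}^{y+s}\gamma\,dz\Big)^{2/3}\le Ps\,m^{2/3},
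&&s>0,\label{D1}\\
\norm{\om_\theta}_{L^4(D_s)}
&\le\Big(s^2\int_{|z-y|<s}r\Om^4\,dx\Big)^{1/4}\le Cs\,(Tm)^{1/2},
&&1\le s\le4M.\label{D2}
\end{align}
In \eqref{D1} we used \eqref{gamma} when $s>8M$. In \eqref{D2} we applied
\eqref{lady} to $\Om$ times a cutoff in $z$ supported in $|z-y|<2s$.

If $|x-ye_z|\ge M$, the quotient defining $N$ is at most $2$. Otherwise put
$\ell=R+|x-ye_z|\le2M$ and split the integral \eqref{BS}. By \eqref{interp},
\eqref{D1} and \eqref{D2}, the set $D_{2\ell}$ contributes at most
$PT^C\ell\,m^{2/3}$. On $D_{2s}\setminus D_s$ with $s=2^j\ell$ and $j\ge1$, we have
$d\ge s/2$. By H\"older's inequality and \eqref{D1}, this set contributes at most
$Pe^{-s^2/(32L^2)}s^{2/3}m^{2/3}$. The sum over $j$ is at most
$PL^{2/3}m^{2/3}$, and $L^{2/3}\le CT^{1/3}R$. Finally,
$|\bar b(x)-\bar b(ye_z)|\le\ell$ by \eqref{bbar}. We conclude that
\[
N\le PT^Cm^{2/3}.
\]
Let $I'$ be the interval concentric with $I$ of length $17M$. The weak $(1,1)$ maximal
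inequality implies
\[
\int_Im^{2/3}\,dy\le M+CM^{1/3}\Big(\int_{I'}(g+\gamma)\,dz\Big)^{2/3}
\le CM+C\int_{I'}(g+\gamma)\,dz .
\]
Integrate in time, and use \eqref{gamma} and \eqref{energy} with $a$ the center of $I$.
\end{proof}

\subsection{A logarithmic test function}

\begin{lemma}\label{lem-Z}
We have $Z\le PM^{3/2}(\log M)^{-c}$.
\end{lemma}

\begin{proof}
{\bf Step 1.} For $\alpha\in\R$, let $z_\alpha$ solve
$\dot z_\alpha=\bar b_z(z_\alpha e_z,t)$ with $z_\alpha(-1)=\alpha$. Define
\begin{gather*}
n_\alpha(t)=\int_t^{-1}\big(3N(z_\alpha(s),s)+6\big)\,ds,\\
\chi_\alpha(x,t)=\frac1{\log M}
\Big[1+\log\Big(1+\frac{|x-z_\alpha(t)e_z|^2}{R^2}\Big)+n_\alpha(t)\Big].
\end{gather*}
With $X=x-z_\alpha e_z$,
\[
\cA\log(R^2+|X|^2)
\le\frac{2X\cdot\big(b(x)-\bar b(z_\alpha e_z)\big)+6}{R^2+|X|^2}
\le3N(z_\alpha,t)+6 .
\]
Hence $\cA\chi_\alpha\le0$. Put
\[
\chi=\min\Big(1,\ \inf_\alpha\chi_\alpha\Big),\qquad \psi=(\Psi\chi)^{1/2}.
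\]
We claim that \eqref{test} holds for this $\psi$. For $k\ge1$, the function
\[
H(x_0,\dots,x_j)=x_0^{1/2}\big(1+x_1^{-k}+\dots+x_j^{-k}\big)^{-1/(2k)}
\]
is jointly concave on the positive orthant and increasing in each variable. By the
chain rule, $H(\Psi,\chi_{\alpha_1},\dots,\chi_{\alpha_j})$ is admissible. Let
$\alpha_1,\alpha_2,\dots$ enumerate the rationals. Send $k\to\infty$ and then
$j\to\infty$. The claim follows by dominated convergence, since $\chi_\alpha$ is
continuous in $\alpha$.

We have $\chi\ge1/\log M$ everywhere, and $\chi\ge1/3$ where $r\ge M^{5/6}$. Thus
$r\le C(L^2+r^2)^{1/2}\chi$, and so $r^{1/2}\phi\le C\psi$ at $t=-1$. We use
\eqref{old} for the times before $-T$, if there are any. Then \eqref{test} gives
\begin{equation}\label{Z1}
Z\le CM+PM^{3/2}T^{-3/8}+C\int_{-T'}^{-1}\!\int S\psi\,dx\,dt .
\end{equation}

\medskip
{\bf Step 2.} Fix $t\in[-T',-1]$. For $y\in\R$, let $\alpha(y)$ be the label with
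$z_{\alpha(y)}(t)=y$, and set
\[
n(y)=n_{\alpha(y)}(t),\qquad h(y)=\min\Big(1,\frac{1+n(y)}{\log M}\Big)^{1/2}.
\]
Note that $\la\le R$. If $|z-y|<\la$, the bound $\chi\le\min(1,\chi_{\alpha(y)})$
therefore gives $\chi^{1/2}\le C(1+r/\la)^{1/2}h(y)$. Averaging in $y$ and using
\eqref{Psi}, we obtain
\begin{equation}\label{psi}
\psi\le CT^CM^{1/2}\,\phi\,\bar h\,(1+r/\la).
\end{equation}

Let $t\le s\le-1$. By \eqref{bbar}, the map $y\mapsto z_{\alpha(y)}(s)$ has derivative
at least $1/T$, and it moves points by at most $2M\la\le L$. Such a displacement
changes $\phi(\cdot,t)$ by at most a factor $e$. Changing variables, we get
\[
\int\phi(y,t)\big(1+n(y)\big)\,dy
\le CT^CM+CT\int_{-T'}^{-1}\!\int\phi(y,t)N(y,s)\,dy\,ds .
\]
Divide $\R$ into intervals $I$ of length $M$. Then
$\sum_I\sup_I\phi(\cdot,t)\le CT^{1/2}$, so Lemma \ref{lem-N} bounds the right side by
$PT^CM$. Since $h^4\le(1+n)/\log M$, it follows that
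\[
\int\phi\,h^4\,dy\le PT^CM/\log M .
\]
By \eqref{psi} and Lemma \ref{lem-source},
\[
\int S\psi\,dx\le PT^CM^{3/4}(\log M)^{-1/4}G^{3/4}.
\]
We integrate in time using \eqref{energy} and insert the result in \eqref{Z1}:
\[
Z\le CM+PM^{3/2}\big(T^{-3/8}+T^C(\log M)^{-1/4}\big).
\]
Now take $T$ to be a sufficiently small absolute power of $\log M$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

At $t=-1$ we write $v=(b-\bar b)+\bar b+\vt e_\theta$ and estimate the three terms.

For the first, use \eqref{BS} and choose $a=z$. Then $e^{-d^2/(8L^2)}\le C\phi(z')$.
By \eqref{interp} and Lemmas \ref{lem-energy} and \ref{lem-Z},
\[
|b-\bar b|\le CY(-1)^{1/10}Z^{2/5}\le PM(\log M)^{-c}.
\]

For the second, note that $b$ is the average of $v$ and its mirror image in the plane
$x_2=0$. Hence $\norm{\bar b}_\infty\le\norm{e^{L^2\Delta}v}_\infty$. Let $\mathbb P$ be
the Leray projection. We use Duhamel's formula from time $-64$ and the standard bound
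$\norm{e^{s\Delta}\mathbb P\dv F}_\infty\le Cs^{-1/2}\norm F_\infty$. For $A$ large,
\[
\norm{\bar b(-1)}_\infty\le\frac M8+\frac C{AM}\int_{-64}^{-1}\frac{M^2}{|s|}\,ds
\le\frac M4 .
\]

For the third, $|v|\le M$ on $[-2,-1]$ implies $|\nb v(-1)|\le CM^2$, by the regularity
theory of bounded mild solutions \cite[Section 4]{KNSS}. Suppose that $|\vt|>M/4$ at
some point. Then $|\vt|\ge M/8$ on a ball of radius $c/M$. On this ball
$r\le8K/M<\rho$ and $|\vt|/r\ge M^2/(64K)$. In the last inequality of \eqref{H}, take
$f$ to be the first Dirichlet eigenfunction of the ball. This gives
$M^2/64\le Cc_0M^2$, which is false for $c_0$ small. So $|\vt|\le M/4$.

By \eqref{boot}, we have shown that $M\le M/2+PM(\log M)^{-c}$. Hence $\log M\le P$, as
claimed. \qed

\section{Proof of main theorem}

We need one more estimate, for the equation
\begin{equation}\label{Gamma}
\cL_0\Gamma=0,\qquad \cL_0=\pd_t+b\cdot\nb-\Delta+\tfrac2r\pd_r .
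\end{equation}
The idea of comparing $\Gamma$ with an increasing function of $r$ under a one-sided
bound on $v_r$ is taken from \cite{Zhang}. We use an explicit barrier in order to follow
the constants. The double logarithm then arises as in Petrovsky's test for the heat
equation \cite{Pet}.

\begin{lemma}\label{lem-barrier}
Let $k\ge1$ and suppose that $v_r\ge-k/\la$ in $\R^3\times[t_0,t_1]$. Then
\[
\la\norm{\vt(t)}_\infty\le Ck\,(t/t_0)^\mu\quad\text{on }[t_0,t_1],\qquad
\mu=cke^{-k^2}.
\]
Here $c>0$ is absolute, and $C$ depends only on $t_0$ and $v(t_0)$.
\end{lemma}

\begin{proof}
Let $Q(x)=e^{x^2/4}\int_x^\infty e^{-y^2/4}\,dy$. Define $F$ by $F(0)=0$ and
$F'(s)=sQ(s-2k)$. Since $Q'=xQ/2-1$,
\[
F''+\Big(k-\frac s2-\frac1s\Big)F'=-s .
\]
For $s\le2k$ we have $F'\le Cse^{k^2-ks/2}\le Ce^{k^2}/k$. For $s\ge2k$ we have
$F'\le Ck$, because $Q(x)\le\min(\sqrt\pi,2/x)$ for $x>0$. Hence $\mu F(s)\le s$ if $c$
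is small. Since $F'\ge0$, it follows that
\[
\cL_0\big(|t|^\mu F(r/\la)\big)\ge|t|^{\mu-1}\big(s-\mu F(s)\big)\ge0,\qquad s=r/\la .
\]
For $s\le1/k$ we have $F'\ge e^{k^2-1}s$, so
$F(s)\ge\frac16e^{k^2}k^{-2}\min(s,1)^2$. At time $t_0$ we have
$|\Gamma|\le C\min(s,1)^2$. Moreover $\Gamma$ is bounded, vanishes on the axis, and tends
to zero as $|z|\to\infty$ with $r$ bounded, while $F(s)\to\infty$ as $s\to\infty$. The
maximum principle in $\{r>0\}$ therefore gives
\[
|\Gamma|\le Ck^2e^{-k^2}(t/t_0)^\mu F(r/\la)\le Ck\,(t/t_0)^\mu\,r/\la . \qedhere
\]
\end{proof}

Next we pass from \eqref{form} to \eqref{H}. Suppose that \eqref{form} holds for
$\rho\le\de/2$. We have $\vt^2\le\Gamma_*|\vt|/r$ and $|\vt|\le\Gamma_*/r$. Splitting at
$r=\de\la/2$, we see that \eqref{H} holds when
\begin{equation}\label{Krho}
K=2+\frac{2\Gamma_*}\de+\big(\Gamma_*\kappa(\de/2)\big)^{1/2},\qquad
\kappa(\rho)\le\frac{c_0}K .
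\end{equation}

\begin{lemma}\label{lem-reg}
Suppose that \eqref{form} holds for $t_0\le t<0$ and $\rho\le\de/2$, with one function
$\kappa$ such that $\kappa(\rho)\to0$ as $\rho\to0$. Then $v$ is regular at time zero.
\end{lemma}

\begin{proof}
By \eqref{Krho} and Proposition \ref{key}, $|v|\le k/\la$ on $[t_0,0)$ for some finite
$k\ge1$. Lemma \ref{lem-barrier} gives $\norm{\vt(t)}_\infty\le C|t|^{\mu-1/2}$ with
$\mu>0$. We now use the criterion of \cite{CFZ}: an axisymmetric strong solution with
$v(t_0)\in H^2$ and $\vt\in L^2(t_0,0;L^\infty)$ is regular at time zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inflow}]
Choose $t_0$ so that the hypothesis holds on $[t_0,0)$. For $t_1$ close to zero, apply
Lemma \ref{lem-barrier} with $k^2=\log\log|t_1|^{-1}$. Then
$\log(t_0/t_1)\ge\frac12e^{k^2}$, and so
\[
|t_1|^{1/2}\norm{\vt(t_1)}_\infty\le Cke^{-ck/2}\le C .
\]
Thus \eqref{hypB} holds with $w=\vt$, $q=\infty$, $\e=1$ and a constant $B$ independent
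of $t_1$. By \eqref{kappa}, Lemma \ref{lem-reg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t_0$ so that \eqref{hyp} holds on $[t_0,0)$. For $t_1$ close to zero put
$\Lambda=\log\log\log|t_1|^{-1}$. Then \eqref{hypB} holds with
$B=(1+C_*)\Lambda^\sigma$. By \eqref{kappa} and \eqref{Krho}, \eqref{H} holds on
$[t_0,t_1]$ with $K/\rho\le CB^{\nu'}$, where $\nu'$ depends only on $q$ and $\e$. Set
$\sigma=1/(2C_0\nu')$. Proposition \ref{key} gives
\[
|t_1|^{1/2}\norm{v(t_1)}_\infty\le\max\big\{M_0,\ \exp(C\Lambda^{1/2})\big\},
\]
with $M_0$ and $C$ independent of $t_1$. For $t_1$ close to zero, the right side is at
most $e^{\Lambda/2}=(\log\log|t_1|^{-1})^{1/2}$. Theorem \ref{inflow} now shows that $v$
is regular at time zero.
\end{proof}

\section*{Appendix: The case $\e=0$}

Here we prove Theorem \ref{endpoint}. Under (b), the Hardy inequality \eqref{hardy}
gives \eqref{form} with $\kappa(\rho)=C|\log\rho|^{2-k}$, and Lemma \ref{lem-reg}
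applies.

Assume (a). By \eqref{stream}, $b=\curl(r\xi e_\theta)$ with $|r\xi|\le C_*$ for
$r<\de\la$. We show that $\Gamma$ decays like a power of $r/\la$. Estimates of this kind
are in \cite[Section 5]{CSTY2} and \cite{LZ11}, and we include a short proof. Let $B_s$
denote concentric balls of radius $s$ centered on the axis.

\medskip
\emph{Claim.} There are $T_2\ge1$ and $\eta\in(0,1)$, depending only on $C_*$, with the
following property. Suppose that $|r\xi|\le C_*$ on $B_1\times[-T_2,0]$. Let $\Gamma$ be
a smooth axisymmetric solution of \eqref{Gamma} there, which vanishes on the axis and
satisfies $|\Gamma|\le1$. Then $|\Gamma|\le1-\eta$ on $B_{1/4}\times\{0\}$.

\medskip
To prove this, let $f=\log\frac{1+\eta}{1+\eta-\Gamma_+}$. Then $0\le f\le\log(2/\eta)$,
$f=0$ on the axis, and $\cL_0f\le-|\nb f|^2$ weakly. For a radial nonincreasing cutoff
$\zeta$ and $j\ge1$, we have
\[
\Big|\int\zeta^2\,b\cdot\nb f^j\Big|\le C_*\int|\nb\zeta^2||\nb f^j|,\qquad
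\int\zeta^2\,\frac2r\pd_rf^j=-\int f^j\,\frac2r\pd_r\zeta^2\ge0 .
\]
So $f$ satisfies the usual energy inequalities for subsolutions, and Moser's iteration
\cite{Moser} gives
\[
\sup_{B_{1/4}}f(\cdot,0)\le C\int_{-1}^0\int_{B_{1/2}}f .
\]
Now put the center at the origin and take $\zeta=(1-|x|^2)_+$, for which
$\frac2r\pd_r\zeta^2=-8\zeta\le-8\zeta^2$. Testing with $\zeta^2$, we get
\[
\frac d{dt}\int f\zeta^2+8\int f\zeta^2
\le\int\big((1+C_*)|\nb\zeta^2||\nb f|-\zeta^2|\nb f|^2\big)\le C .
\]
Hence $f(\cdot,0)\le C+Ce^{-8T_2}\log(2/\eta)$ on $B_{1/4}$. For $T_2$ large this is at
most $C+\frac12\log(1/\eta)$, which means that $1+\eta-\Gamma\ge c\eta^{1/2}$. For $\eta$
small we conclude that $\Gamma\le1-\eta$. The same argument applies to $-\Gamma$, and
the claim follows.

Given a time close to zero, rescale it to $t=-1$. Let $\rho_j=4^{-j}\rho_0$, $s_0=-2$ and
$s_{j+1}=s_j+T_2\rho_j^2$. We choose $\rho_0<\de$ so small that $s_j<-1$ for all $j$.
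Let $m_j$ be the supremum of $|\Gamma|$ on $\{r<\rho_j\}\times[s_j,-1]$. The claim,
translated and rescaled, gives $m_{j+1}\le(1-\eta)m_j$. In the original variables this
yields $|\Gamma|\le C(r/\la)^{\e'}$ for some $\e'\in(0,1]$. Theorem \ref{main} with
$w=\vt$, $q=\infty$ and $\e=\e'$ completes the proof. \qed

\end{document}
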